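# A short proof of the oracle property of spline-backfitted kernel smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang (2007) showed that, in an additive model for strongly mixing data, the spline-backfitted kernel estimator is uniformly within $o_p(n^{-2/5})$ of the oracle smoother. We prove this under their hypotheses from one elementary moment bound and one identity. The only external probabilistic result used is the covariance inequality for bounded mixing variables. We also prove the limit law of the oracle smoother, which they quote, and make explicit a condition that it needs.

## 1. The theorem

We observe
$$Y_i=m(X_i)+e_i,\qquad e_i=\sigma(X_i)\varepsilon_i,\qquad m(x)=c+\sum_{\beta=1}^d m_\beta(x_\beta),\qquad 1\le i\le n,$$
where $d$ is fixed, $X_i\in[0,1]^d$ and $Em_\beta(X_{i\beta})=0$. The assumptions of Wang and Yang [WY] are as follows.

- **(A1)** $m_1\in C^2[0,1]$, and $m_2,\dots,m_d$ are Lipschitz.
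- **(A2)** The strong mixing coefficients of $Z_i=(X_i,\varepsilon_i)$ satisfy $\alpha(k)\le K_0e^{-\lambda_0k}$, with $\lambda_0>0$.
- **(A3)** $E(\varepsilon_i|X_i)=0$, $E(\varepsilon_i^2|X_i)=1$ and $E(|\varepsilon_i|^{2+\delta}|X_i)\le M_\delta$ for some $\delta>1/2$. The function $\sigma$ is continuous and positive.
- **(A4)** Each $X_i$ has the continuous density $f$, with $0<c_f\le f\le C_f$. The marginal densities $f_\beta$ are $C^1$.
- **(A5)** $K$ is a symmetric probability density, supported on $[-1,1]$ and Lipschitz there, and $h\asymp n^{-1/5}$.
- **(A6)** $N\asymp n^{2/5}\log n$.

Cut $[0,1]$ into $N+1$ bins of length $H=1/(N+1)$. Let $G$ be the space of additive functions on $[0,1]^d$ whose components are constant on each bin. Let $\hat m\in G$ be the least squares fit to the data, and let $\hat m_\beta$ be its components, centered to have sample mean zero. Since $1\in G$, we have $\hat m=\bar Y+\sum_\beta\hat m_\beta$. Put
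$$\hat Y_{i1}=Y_i-\bar Y-\sum_{\beta\ge2}\hat m_\beta(X_{i\beta}),\qquad Y_{i1}=Y_i-c-\sum_{\beta\ge2}m_\beta(X_{i\beta}).$$
With $k_t(x)=h^{-1}K((x_1-t)/h)$, the spline-backfitted kernel estimator and the oracle smoother are
$$\hat m_1^*(t)=\frac{\sum_ik_t(X_i)\hat Y_{i1}}{\sum_ik_t(X_i)},\qquad \tilde m_1^*(t)=\frac{\sum_ik_t(X_i)Y_{i1}}{\sum_ik_t(X_i)}.$$

**Theorem 1** ([WY, Theorem 2.1]). *Under (A1)–(A6),*
$$\sup_{t\in[0,1]}|\hat m_1^*(t)-\tilde m_1^*(t)|=O_p(H)=o_p(n^{-2/5}).$$
*Hence the two estimators have the same limit laws on the scale $\sqrt{nh}\asymp n^{2/5}$.*

Wang and Yang state the last conclusion by quoting a central limit theorem for the oracle, with bias $b_1(t)h^2$ and asymptotic variance $v_1^2(t)$, where
$$b_1(t)=\Big\{\frac{m_1''(t)}2+\frac{m_1'(t)f_1'(t)}{f_1(t)}\Big\}\int s^2K(s)\,ds,\qquad v_1^2(t)=\frac{E[\sigma^2(X_i)|X_{i1}=t]}{f_1(t)}\int K^2 .$$
We prove this part too. Their introduction calls the errors conditional white noise, but (A1)–(A6) do not exclude serial correlation, and some such condition is needed.

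**Theorem 2.** *Assume (A1)–(A6) and fix $t\in(0,1)$. Put $\zeta_i=\sqrt{h/n}\,k_t(X_i)e_i$ and $\rho_n=\sum_{i\ne j}E\zeta_i\zeta_j$. If $\rho_n\to\rho\in\mathbb R$, then*
$$\sqrt{nh}\,\{\hat m_1^*(t)-m_1(t)-b_1(t)h^2\}\ \xrightarrow{D}\ \mathcal N\big(0,\ v_1^2(t)+\rho/f_1(t)^2\big).\tag{1}$$
*We have $\rho_n\to0$, and so the limit stated in [WY], in each of the following cases:*

1. *The errors are conditional white noise: $E(\varepsilon_i\varepsilon_j|X_i,X_j)=0$ for $i\neq j$. This covers autoregressions with $E(\varepsilon_j|X_j,Z_1,\dots,Z_{j-1})=0$.*
2. *The pairs $(X_{i1},X_{j1})$, $i\ne j$, have uniformly bounded densities.*

*There is also a stationary process satisfying (A1)–(A6) for which both estimators have limit variance $3v_1^2(t)$.*

## 2. Previous work and what is new

Two-step oracle estimation of additive components goes back to Linton [L]. The proof of Theorem 1 in [WY] uses two propositions and fourteen lemmas. One lemma is Bosq's Bernstein inequality for mixing sequences [B], and the proofs of four others are deferred to a longer manuscript. The rate $O_p(H)$ is already stated in their propositions.

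I know of no shorter proof under (A1)–(A6). The closest results have different hypotheses.

- Horowitz and Mammen [HM] assume independent data, exponential moments and $C^2$ components. They use $o(n^{3/10})$ series terms.
- Horowitz, Klemelä and Mammen [HKM] and Gregory, Mammen and Wahl [GMW] treat general second-stage smoothers for independent data. The latter allow growing $d$, with Gaussian errors independent of the design.
- Liu, Yang and Härdle [LYH] and Liu, Härdle and Zhang [LHZ] extend the method of [WY] to models with a link function. The rate in [LHZ] is $n^{-1/2}\log n$. It is obtained with Lipschitz derivatives, martingale difference errors and linear splines with about $n^{1/4}\log n$ knots.

The particular difficulty of Theorem 1 is the large number of knots, which is forced by having only Lipschitz nuisance components. The usual argument replaces the inverse sample Gram matrix by its population version. The elementary bound on the resulting error is
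$$(N/\sqrt n)\cdot\sqrt{N/n}=N^{3/2}/n,$$
and under (A6) this is not $o(n^{-2/5})$. The issue is visible in the proof of [WY, Lemma A.10], which derives the bound $N^{3/2}(\log n)^2/n$ and then uses $(\log n)^2/(nH)$ in its place.

**What is new is the proof**, given in Sections 3 and 4.

- The exact identity (9) avoids that replacement. The Gram error acts only on nonrandom functions, so no sharp matrix estimate is needed.
- Bias and noise are treated together, for every $d$, in an arbitrary orthonormal basis. There are no B-spline calculations.
- All concentration estimates come from one lemma, proved by expanding a moment. No exponential inequality, coupling or chaining is used.

Section 5 proves Theorem 2. Section 6 shows that bounded conditional variance suffices for Theorem 1. Neither is needed for the main proof.

The ingredients have precedents. Riesz representers are standard for functionals of series estimators [N, CS]. The operator $T$ below is marginal integration [LN], and the comparison of an additive function with its components is in the spirit of [S]. The lemma is a crude Rosenthal-type bound; compare [DL]. The truncation level and the use of a grid follow [WY], whose Lemma A.11 treats our leading noise term in matrix form.

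## 3. One lemma

For a scalar or vector function $\varphi$ of $Z$, write
$$P_n\varphi=\frac1n\sum_i\varphi(Z_i),\qquad P\varphi=\frac1n\sum_iE\varphi(Z_i),\qquad \nu=P_n-P .$$
If $\varphi$ has random coefficients, $P$ holds them fixed. We write $|\cdot|$ for the Euclidean norm (the Frobenius norm for matrices), $\|\varphi\|^2=P|\varphi|^2$ and $\|\varphi\|_\infty=\sup|\varphi|$. Constants $C$ do not depend on $n$ or $t$, and $n$ is large.

The notation $U_n\prec a_n$ means that $U_n=O_p(n^\eta a_n)$ for every $\eta>0$. It absorbs logarithms. In particular, $U_n\prec n^{-a}$ with $a>2/5$ implies $U_n=o_p(H)$.

We use Ibragimov's inequality [HH, Theorem A.5]. If $U$ is a function of $(Z_i)_{i\le j}$ and $V$ is a function of $(Z_i)_{i\ge j+k}$, both real and bounded by 1 in absolute value, then
$$|\operatorname{Cov}(U,V)|\le4\alpha(k).\tag{2}$$
Put $\ell=\lceil\log^2n\rceil$. By (A2), $\alpha(\ell)$ tends to zero faster than any power of $n$.

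**Lemma.** *Fix $A>0$. Let $\mathcal F_n$ be a nonrandom family of at most $n^A$ functions with values in $\mathbb R^p$, where $p\le n^A$. Suppose each satisfies $\|\varphi\|\le s_n$ and $\|\varphi\|_\infty\le B_n$. Then*
$$\max_{\varphi\in\mathcal F_n}|\nu\varphi|\prec\frac{s_n}{\sqrt n}+\frac{B_n}n .$$

*Proof.* Fix $\varphi$ and put $\xi_i=\{\varphi(Z_i)-E\varphi(Z_i)\}/(\sqrt n\,s_n+2B_n)$. Then $|\xi_i|\le1$ and $\sum_iE|\xi_i|^2\le1$. Let $S$ be the sum of the $\xi_i$ over one residue class modulo $\ell$. For a fixed integer $q\ge1$,
$$E|S|^{2q}=\sum_{i_1,\dots,i_{2q}}E\big[\langle\xi_{i_1},\xi_{i_2}\rangle\cdots\langle\xi_{i_{2q-1}},\xi_{i_{2q}}\rangle\big].$$
In coordinates this has at most $n^{2q}p^q$ monomials, and distinct indices are at least $\ell$ apart. Apply (2) to each monomial, splitting off one distinct index at a time in increasing order. This shows that replacing the $\xi_i$ by independent vectors with the same marginal laws changes the sum by at most $8q\,n^{2q}p^q\alpha(\ell)=o(1)$.

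For independent vectors, a term vanishes if some index occurs only once. Group the other terms by the partition of $\{1,\dots,2q\}$ that records which indices coincide. A partition with $j$ blocks contributes at most $(\sum_iE|\xi_i|^2)^j\le1$. Hence $E|S|^{2q}\le C_q$.

Adding the $\ell$ classes by Minkowski's inequality gives $E|\sum_{i\le n}\xi_i|^{2q}\le C_q\ell^{2q}$. So the probability that $|\sum_{i\le n}\xi_i|>n^\eta$ for some $\varphi\in\mathcal F_n$ is at most $C_q\ell^{2q}n^{A-2q\eta}$. This tends to zero if $q>A/(2\eta)$. ∎

## 4. Proof of Theorem 1

### Step 1. A crude bound for the pilot fit

Write $w\in G$ as $w_0+\sum_\beta w_\beta(x_\beta)$, with $w_0$ constant and $\int_0^1w_\beta=0$. The summands are orthogonal for Lebesgue measure, so
$$c_f^{-1}\|w\|^2\ \ge\ w_0^2+\sum_\beta\int w_\beta^2\ \ge\ H\Big(w_0^2+\sum_\beta\|w_\beta\|_\infty^2\Big)\ \ge\ \frac{H\|w\|_\infty^2}{d+1}.\tag{3}$$
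Thus $\|w\|_\infty\le C\sqrt N\|w\|$. Let $\psi$ be the column vector formed by any $P$-orthonormal basis of $G$. Then
$$|\psi(x)|=\sup\{w(x):w\in G,\ \|w\|=1\}\le C\sqrt N.$$

By (A1) there is a nonrandom $g\in G$ with $\|m-g\|_\infty\le CH$. Since $\delta>1/2$, we can choose $D=n^\gamma$ with $1/(2+\delta)<\gamma<2/5$. Define
$$R_i=R(Z_i)=m(X_i)-g(X_i)+e_i1\{|e_i|\le D\}.$$
The probability that some $|e_i|$ exceeds $D$ is at most $CnD^{-2-\delta}\to0$. So we may work on the event that $Y_i-g(X_i)=R_i$ for all $i$. Truncation changes the conditional mean of $e_i$ by at most $CD^{-1-\delta}\le CD/n\le CH$. Therefore
$$|E(R_i|X_i)|\le CH,\qquad E(R_i^2|X_i)\le C,\qquad |R_i|\le CD.\tag{4}$$
In particular $|P(wR)|\le CH\|w\|$ for $w\in G$, that is, $|P(\psi R)|\le CH$.

Put $u=\hat m-g=\theta^\top\psi$. The normal equations are
$$P_n(wu)=P_n(wR)\quad\text{for all }w\in G,\tag{5}$$
or equivalently $P_n(\psi\psi^\top)\theta=P_n(\psi R)$.

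Since $|\psi\psi^\top|\le CN$, the lemma gives $|P_n(\psi\psi^\top)-I|\prec n^{-1/10}$. So, with probability tending to one, $\hat m$ is unique and $|\theta|\le2|P(\psi R)|+2|\nu(\psi R)|$. By (4) and the lemma,
$$|\theta|\prec H+\sqrt{N/n}+\sqrt N D/n\prec n^{-3/10},\qquad\text{and so}\qquad\|u\|_\infty\prec n^{-1/10}.\tag{6}$$

### Step 2. Reduction to one kernel average

Let $T$ average out the first variable:
$$Tw(x)=\int_0^1w(s,x_2,\dots,x_d)f_1(s)\,ds .$$
This operator does not increase sup norms. For additive $w$, the function $w-Tw$ is the first component of $w$, centered under $P$. Hence
$$m_1=m-Tm,\qquad \hat m_1=\hat m-T\hat m-\kappa,\qquad\text{where }\kappa=\nu(\hat m-T\hat m).$$
It follows that $Y_{i1}-\hat Y_{i1}=T(\hat m-m)(X_i)+\kappa$. By the lemma and (6),
$$|\kappa|\le|\nu(g-Tg)|+|\theta|\,|\nu(\psi-T\psi)|\prec n^{-1/2}+n^{-3/10}n^{-3/10}.$$
Also $\|T(g-m)\|_\infty\le CH$. Since the kernel weights are nonnegative,
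$$\tilde m_1^*(t)-\hat m_1^*(t)=\frac{P_n(k_t\,Tu)}{P_nk_t}+O_p(H)\quad\text{uniformly in }t.\tag{7}$$

### Step 3. The identity

Although $\|k_t\|$ is of order $h^{-1/2}$, the functional $w\mapsto P(k_tTw)$ has bounded norm. Indeed, $k_t$ depends only on $x_1$ and has integral at most 1, while $Tw$ does not depend on $x_1$. Thus
$$|P(k_tTw)|\le C_f\int|Tw|\,dx\le C_f^2\int|w|\,dx\le C\|w\|.\tag{8}$$
So there is a nonrandom $r_t\in G$ with $\|r_t\|\le C$ such that $P(k_tTw)=P(r_tw)$ for all $w\in G$. By (3), $\|r_t\|_\infty\le C\sqrt N$.

Taking $w=r_t$ in (5) gives $P(k_tTu)=P(r_tu)=P_n(r_tR)-\nu(r_tu)$. Adding $\nu(k_tTu)$ to both sides yields
$$\boxed{\,P_n(k_tTu)=P(r_tR)+\nu(r_tR)+\theta^\top\nu(k_tT\psi-r_t\psi).\,}\tag{9}$$

We bound the three terms uniformly over the grid $t\in\{0,1/n,\dots,1\}$.

- The first is at most $CH$ in absolute value, by (4).
- For the second, (4) gives $\|r_tR\|\le C$ and $\|r_tR\|_\infty\le C\sqrt ND$. By the lemma it is $\prec n^{-1/2}+n^{\gamma-4/5}$. This is $o_p(H)$ because $\gamma<2/5$.
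- For the third, $\varphi_t=k_tT\psi-r_t\psi$ satisfies $\|\varphi_t\|\le C\sqrt{N/h}$ and $\|\varphi_t\|_\infty\le C(\sqrt N/h+N)$. The lemma gives $\max_t|\nu\varphi_t|\prec n^{-1/5}$. By (6), the term is $\prec n^{-1/2}$.

So the numerator in (7) is $O_p(H)$ uniformly on the grid.

For the denominator, the symmetry of $K$ gives $Pk_t\ge c_f/2$ once $h\le1/2$, and the lemma gives $\max_t|\nu k_t|\prec n^{-2/5}$. So $P_nk_t\ge c_f/3$ on the whole grid, with probability tending to one.

### Step 4. Between grid points

Given $t\in[0,1]$, let $t'$ be a nearest grid point. To allow for jumps of $K$ at $\pm1$, let $J_{t'}$ be the indicator that $x_1$ is within $1/n$ of $t'-h$ or $t'+h$. By (A5),
$$|k_t-k_{t'}|\le \frac C{nh^2}+\frac ChJ_{t'} .$$
Since $PJ_{t'}\le C/n$, the lemma gives $\max_{t'}P_nJ_{t'}\prec1/n$. Hence $\sup_tP_n|k_t-k_{t'}|\prec n^{-3/5}$.

By (6), $\|Tu\|_\infty=o_p(1)$. So replacing $t$ by $t'$ changes both the numerator and the denominator in (7) by $o_p(H)$, uniformly in $t$. Theorem 1 follows. ∎

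## 5. Proof of Theorem 2

**Reduction.** By Theorem 1 we may replace $\hat m_1^*$ by $\tilde m_1^*$. With $\varphi=k_t\,(m_1-m_1(t))$,
$$\tilde m_1^*(t)-m_1(t)=\frac{P\varphi+\nu\varphi+(nh)^{-1/2}\sum_i\zeta_i}{P_nk_t}.$$
Taylor's formula gives $P\varphi=f_1(t)b_1(t)h^2+o(h^2)$. Since $\|\varphi\|_\infty\le C$, the lemma gives $|\nu\varphi|\prec n^{-1/2}$. Also $P_nk_t\to f_1(t)$ in probability.

By continuity of $\sigma$ and $f$, we have $\sum_iE\zeta_i^2=hP(k_t^2\sigma^2)\to f_1(t)^2v_1^2(t)$. So the variance of $\sum_i\zeta_i$ tends to $\tau^2=f_1(t)^2v_1^2(t)+\rho$. It remains to show that $\sum_i\zeta_i$ converges in law to $\mathcal N(0,\tau^2)$.

**Normality.** We use Bernstein's classical blocking argument. By (A3)–(A5),
$$E\zeta_i=0,\qquad E\zeta_i^2\le C/n,\qquad E|\zeta_i|^{5/2}\le Cn^{-6/5}.$$
Davydov's inequality [HH, Corollary A.2] states that $|E\zeta_i\zeta_j|\le8\alpha(|i-j|)^{1/5}\|\zeta_i\|_{L^{5/2}}\|\zeta_j\|_{L^{5/2}}$ for $i\ne j$. Therefore
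$$\sum_{|i-j|\ge\ell}|E\zeta_i\zeta_j|\to0.\tag{10}$$

Cut $\{1,\dots,n\}$ into alternating long blocks of length $\ell^3$ and short blocks of length $\ell$. Start with a long block, and allow the last block to be incomplete. The short blocks contain at most $n/\ell^2$ indices. By (10), the sum of $|E\zeta_i\zeta_j|$ over all pairs with $i$ in a short block is at most
$$(n/\ell^2)(2\ell)(C/n)+o(1)\to0.$$
So the short blocks are negligible in $L^2$. By (10) again, the long-block sums $U_j$ satisfy $\sum_jEU_j^2\to\tau^2$. Moreover,
$$\sum_jE|U_j|^{5/2}\le\ell^{9/2}\sum_iE|\zeta_i|^{5/2}\to0 .$$
By (2), applied to real and imaginary parts, the characteristic function of $\sum_jU_j$ is within $16n\alpha(\ell)\to0$ of the product of those of the $U_j$. Lyapunov's theorem, or Chebyshev's inequality if $\tau=0$, now proves (1).

**The two cases.** In case 1, $\rho_n=0$. In case 2, $\Pr(\zeta_i\zeta_j\ne0)\le Ch^2$ for $i\ne j$. Hölder's inequality gives
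$$E|\zeta_i\zeta_j|\le C(n^{-6/5})^{4/5}(h^2)^{1/5}\le Cn^{-26/25}.$$
With (10), this yields $|\rho_n|\le C\ell n^{-1/25}+o(1)\to0$.

**The example.** Take $m=0$ and $\sigma=1$. Let $Z_1$ consist of a uniform point of the cube and an independent standard normal error. At each step, toss an independent fair coin, and either keep $Z_i=Z_{i-1}$ or draw a fresh copy of $Z_1$.

This chain is stationary with $\alpha(k)\le2^{-k}$, so (A1)–(A4) hold. Here $f_1=1$ and $E\zeta_i\zeta_j=2^{-|i-j|}E\zeta_1^2$. Thus $\rho=2v_1^2(t)$, and the limit variance is $3v_1^2(t)$. ∎

## 6. Bounded conditional variance is enough

**Proposition.** *Theorem 1 remains true if (A3) is replaced by $E(e_i|X_i)=0$ and $E(e_i^2|X_i)\le C$.*

*Proof.* Take $D=\sqrt n\log n$ in Step 1. Then $\Pr(\max_i|e_i|>D)\le C/\log^2n$, and the truncation bias is at most $C/D\le CH$. So (4) and (6) still hold. The only other use of $D$ is in the second term of (9). That term is $\prec n^{-1/2}$ once we show that $\|r_t\|_\infty\le C$.

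Decompose $w=r_t$ as in (3). Then $|w_0|\le C$ and $\int w_\beta^2\le C$ for every $\beta$. Fix $\beta$ and a bin. Let $a$ be the value of $w_\beta$ on that bin, and let $\chi\in G$ be the indicator that $x_\beta$ lies in it. Then
$$a\,P\chi=P(k_tT\chi)-P\{(w-w_\beta)\chi\}.$$
The first term on the right is $O(H)$, by the $L^1$ bound in (8). The second is at most $C_fH\int|w-w_\beta|\,dx\le CH$ in absolute value, because $w-w_\beta$ does not depend on $x_\beta$. Since $P\chi\ge c_fH$, we get $|a|\le C$. ∎
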